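\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\M{\mathcal{M}}
\newcommand\E{\mathcal{E}}
\newcommand\W{\mathcal{W}}
\newcommand\U{\mathcal{U}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Div{\operatorname{div}}
\newcommand\Scal{\operatorname{Scal}}
\newcommand\re{\operatorname{Re}}
\newcommand\dvol{\,d\mathrm{vol}}
\newcommand\mean[1]{\langle #1\rangle_r}

\begin{document}

\title[The ADM mass and late time asymptotics]{The ADM mass and late time asymptotics on slowly decaying asymptotically flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

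\subjclass{58J35 (primary), 35L05, 53C21, 83C99 (secondary).}
\keywords{Heat kernel, Price's law, ADM mass, low energy resolvent, manifolds with ends}

\begin{abstract}
We consider three-manifolds with finitely many asymptotically flat ends, and show that the ADM mass is the second coefficient in the large time expansion of the heat kernel. For one end of mass $m$ the expansion reads $p_t=(4\pi t)^{-3/2}+m/(4\pi t^2)+o(t^{-2})$. The metric need only be measurable, and our decay hypothesis is sharp. This gives a mass for bounded measurable metrics that is independent of the chart, with no assumption on curvature. For smooth metrics which approach the Euclidean one like $r^{-\tau}$, $\tau>1/2$, we find a necessary and sufficient condition for the low frequency part of a wave to obey Price's $t^{-3}$ law, and identify the coefficient with the mass. The condition holds for all scalar flat metrics, although other metrics with the same decay have tails of size $t^{-2-\tau}$. Price's law was previously known only for metrics decaying at least like $r^{-1}$.
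\end{abstract}

\maketitle

\section{Introduction}

The late time behaviour of heat and of waves on a noncompact manifold reflects its geometry at infinity. For an asymptotically flat three-manifold, the basic invariant at infinity is the mass of Arnowitt, Deser and Misner. Write $g=\delta+h$ in a chart on an end, and $r=|x|$. The mass is the limit as $r\to\infty$ of the flux
\begin{equation}\label{flux}
F(r)=\frac1{16\pi}\int_{|x|=r}\sum_{a,b}(\partial_ah_{ab}-\partial_bh_{aa})\frac{x_b}{r}\,dS .
\end{equation}
Bartnik \cite{Ba} and Chru\'sciel \cite{Ch} showed that the limit exists and is independent of the chart if the scalar curvature is integrable and $h$ decays like $r^{-\tau}$, with two derivatives, for some $\tau>1/2$. The exponent $1/2$ cannot be lowered \cite{DS}.

The problem studied here is whether the mass governs the late time behaviour throughout this range of $\tau$. One might expect that it does not. For $\tau<1$ the perturbation $h$ is much larger than the Schwarzschild term $2m/r$, and the mass emerges from \eqref{flux} only after cancellation.

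For the wave equation there is a long history. Price \cite{Pr} predicted that waves on the Schwarzschild spacetime decay locally like $t^{-3}$. This rate was proved in \cite{DSS}, and by Tataru \cite{Ta} for stationary metrics whose long range part is radial and of size $r^{-1}$. The leading term was found in \cite{AAG} under spherical symmetry. Hintz \cite{Hi} found it for metrics with a Schwarzschild long range term, including Kerr. A formal weak field calculation of Poisson \cite{Po} had indicated that only the mass enters. Decay $r^{-\tau}$ with $\tau\ge1$ is treated in \cite{Mo,MW}, where the bound is $t^{-2-\tau}$ up to an arbitrarily small loss.

Much less is known for $\tau<1$. Bouclet and Burq \cite{BB}, improving on \cite{BH}, proved the bound $t^{-2}$, and Fahs and Royer \cite{FR} gained a further fractional power of $t$. It is recorded as an open problem in \cite{BB} whether some form of Huygens' principle, such as fast local decay, survives a long range perturbation in odd dimensions.

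For the heat equation on manifolds with ends, two-sided bounds are given in \cite{GS}. Asymptotics have been obtained from low energy resolvent expansions when the ends are Euclidean or polyhomogeneous \cite{CCH,GH}. Formal late time expansions appear in the physics literature \cite{BGMN}. We know of no second order asymptotics for rough or slowly decaying metrics.

\bigskip

We now describe our class of manifolds.

\begin{definition}\label{def}
Let $1/2\le\sigma<1$. Let $\M$ be a connected three-manifold without boundary, with a measurable Riemannian metric $g$ that is locally comparable to a smooth one. We call $(\M,g)$ \emph{asymptotically flat of order $\sigma$} if the complement of a compact set is a disjoint union of ends $E_1,\dots,E_l$, each with a bi-Lipschitz chart onto $\{x\in\R^3:|x|>1\}$ in which $h=g-\delta$ satisfies
\begin{equation}\label{AF}
\lim_{R\to\infty}\|h\|_{L^\infty(|x|>R)}=0,\qquad \int_{E_i}|h|^2\,|x|^{2\sigma-3}\,dx<\infty .
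\end{equation}
We put $r=|x|$ on the ends and $r=1$ elsewhere. The sets $\{r\le R\}$ are required to be compact.
\end{definition}

The inner radius $1$ is only a normalisation. If $h=O(r^{-\tau})$, then \eqref{AF} holds for every $\sigma<\tau$.

Let $\Delta\ge0$ be the Laplacian and $p_t(z,z')$ its heat kernel. Let $\Phi_i$ be the bounded harmonic function that tends to $1$ along $E_i$ and to $0$ along the other ends. When $l=1$ it is identically $1$. With $h_{rr}=\sum h_{ab}x_ax_b/r^2$, we set
\begin{equation}\label{mu}
\mu_i(t)=\frac1{4\pi^{3/2}t^{1/2}}\int_{E_i}\Big[\Big(\frac12-\frac{r^2}t\Big)\tr h+\Big(\frac12+\frac{r^2}t\Big)h_{rr}\Big]e^{-r^2/t}\,\frac{dx}r .
\end{equation}
No derivative of $g$ appears in \eqref{mu}. For differentiable $g$ it is a Gaussian average of the flux $F_i$ of the end $E_i$; see \eqref{average}. Our first main result is the following.

\begin{theorem}\label{heat}
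Let $(\M,g)$ be asymptotically flat of order $\sigma\in[1/2,1)$. Then as $t\to\infty$, locally uniformly in $z,z'$,
\[
p_t(z,z')=\sum_{i=1}^l\Phi_i(z)\Phi_i(z')\Big(\frac1{(4\pi t)^{3/2}}+\frac{\mu_i(t)}{4\pi t^2}\Big)+o(t^{-3/2-\sigma}).
\]
\end{theorem}

The error is always $o(t^{-2})$, so we obtain the next statement.

\begin{corollary}\label{mass}
Let $(\M,g)$ be as in Theorem~\ref{heat}.
\begin{enumerate}
\item Changing the bi-Lipschitz charts within the class \eqref{AF} changes $\mu_i(t)$ by $o(t^{1/2-\sigma})$. In particular the existence and the value of $m_i=\lim_{t\to\infty}\mu_i(t)$ are independent of the chart.
\item If $h$ is $C^1$ and $F_i(r)$ converges, then $m_i$ is the ADM mass of $E_i$.
\item Suppose that $g$ is smooth, that $\partial^jh=O(r^{-\tau-j})$ for $j\le2$ and some $\tau>1/2$, and that $\Scal\ge0$. Unless $(\M,g)$ is Euclidean space,
\[
\lim_{t\to\infty}t^2\Big(p_t(z,z')-(4\pi t)^{-3/2}\sum_i\Phi_i(z)\Phi_i(z')\Big)\in(0,\infty].
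\]
\end{enumerate}
\end{corollary}

Part (3) is the positive mass theorem read through the heat kernel; we use that theorem and do not reprove it. It applies, for example, to the metrics of Carlotto and Schoen \cite{CS}, which are flat outside a cone.

Part (1) should be compared with other work on rough metrics. The masses of \cite{LM,LF} use one weak derivative of $g$. Averaging the flux so as to remove all derivatives is an idea of Burkhardt-Guim \cite{BG}, who proved chart independence for continuous metrics under a weak lower bound on scalar curvature. Graf and Hafemann \cite{GrH} prove invariance of an isoperimetric mass under changes of chart that are close to rigid motions. Mazurowski and Yao \cite{MY} define a mass through the Green function, for continuous metrics of weakly nonnegative scalar curvature. In part (1) the metric may be discontinuous, the charts are arbitrary, and curvature plays no role.

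For waves we assume that $g$ and the charts are smooth, and that for some $\tau\in(1/2,1)$
\begin{equation}\label{symbol}
|\partial^jh|\le C_jr^{-\tau-j}\qquad\text{for all }j\ge0 .
\end{equation}

\begin{theorem}\label{wave}
Assume \eqref{symbol}, and let $K\subset\M$ be compact. There is $k_0>0$ with the following property. Let $\chi\in C_c^\infty((-k_0^2,k_0^2))$ equal $1$ near $0$, let $f\in L^2$ be supported in $K$, and put
\[
u(t)=\chi(\Delta)\frac{\sin t\sqrt\Delta}{\sqrt\Delta}f,\qquad Q_i(t)=\frac{rF_i'(r)-F_i(r)}{\pi t^3}\bigg|_{r=t/2}.
\]
Then for every $\eta>0$, uniformly for $z\in K$,
\[
u(t,z)=\sum_{i=1}^lQ_i(t)\,\Phi_i(z)\int_\M f\Phi_i\dvol+O(t^{-2-2\tau+\eta}).
\]
The error obeys the same bound after any number of applications of $t\partial_t$.
\end{theorem}

Thus the tail at time $t$ measures the ADM flux at radius $t/2$. The cutoff $\chi$ removes the effects of trapping. If $\M=\R^3$, $g$ is nontrapping and $f\in C_c^\infty$, the remaining frequencies decay faster than any power of $t$ \cite{BH,BB}, and one may take $\chi=1$.

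\begin{corollary}[Price's law]\label{price}
Assume \eqref{symbol}. The limit of $t^3u(t,z)$ exists for all $K$, $f$ and $z\in K$ if and only if, on each end, $F_i(r)$ has a finite limit $m_i$ and $rF_i'(r)\to0$. In that case
\[
u(t,z)=-\frac1{\pi t^3}\sum_im_i\,\Phi_i(z)\int_\M f\Phi_i\dvol+o(t^{-3}).
\]
The condition holds if $\Scal=O(r^{-3-\eta})$ for some $\eta>0$. If $\Scal\ge0$ and $u=o(t^{-3})$ for all such data, then $(\M,g)$ is Euclidean space.
\end{corollary}

The last assertion answers the question of \cite{BB} negatively for every non-flat three-manifold satisfying \eqref{symbol} with $\Scal\ge0$.

Let us compare Corollary~\ref{price} with the result of Hintz \cite{Hi}. He allows horizons and rotation and describes the wave in the whole forward cone, none of which we do. On the other hand, his metrics agree with Schwarzschild up to $O(r^{-2})$. We reach the whole range $\tau>1/2$, with no condition on the form of the leading part of $h$. Section~\ref{sharp} shows that this range is optimal. In Section~\ref{gen} we treat static spacetimes and obtain the same constant as in \cite{Hi}.

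Both theorems follow from one low energy expansion of the resolvent. As in \cite{CCH,HS}, we glue Euclidean resolvents on the ends and correct the result by the harmonic functions $\Phi_i$. We then insert this parametrix in a variational identity of the kind used by Kohn \cite{Ko}, which squares the error. So only the part of the resolvent that is linear in $h$ has to be computed, and it turns out to depend on $h$ only through the flux.

\section{Preliminaries}

\subsection{The metric on the ends}
We use the complex \emph{bilinear} forms
\[
(u,v)=\int_\M uv\dvol,\qquad q(u,v)=\int_\M g(\nabla u,\nabla v)\dvol .
\]
On an end, $d\mathrm{vol}=\rho\,dx$ and $q(u,v)=\int A\nabla u\cdot\nabla v\,dx$, where $\rho=\sqrt{\det g}$ and $A=\rho g^{-1}$. The function $\varepsilon=|A-I|+|\rho-1|$ is bounded, tends to zero at infinity, and satisfies
\begin{equation}\label{eps}
r^{\sigma-3/2}\varepsilon\in L^2 .
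\end{equation}
Write $\omega=x/r$, and $\mean{\cdot}$ for the mean over the sphere of radius $r$ in $E_i$. Define
\begin{align*}
\alpha_i(r)&=\mean{A\omega\cdot\omega-1},&\beta_i(r)&=\mean{\rho-1},\\
\alpha_i^0(r)&=\mean{\tfrac12\tr h-h_{rr}},&\beta_i^0(r)&=\mean{\tfrac12\tr h}.
\end{align*}
The second line is the linearisation of the first, so
\begin{equation}\label{lin}
|\alpha_i-\alpha_i^0|+|\beta_i-\beta_i^0|\le C\mean{|h|^2}.
\end{equation}
In this notation \eqref{mu} reads
\begin{equation}\label{mu2}
\mu_i(t)=\frac1{\sqrt{\pi t}}\int_1^\infty\Big[\Big(\frac32-\frac{r^2}t\Big)\beta_i^0-\Big(\frac12+\frac{r^2}t\Big)\alpha_i^0\Big]re^{-r^2/t}\,dr .
\end{equation}

Suppose that $h$ is $C^1$. Then $\sum\omega_b\partial_ah_{ab}=\Div(h\omega)-(\tr h-h_{rr})/r$, and $\mean{\Div(h\omega)}=r^{-2}(r^2\mean{h_{rr}})'$. It follows that
\begin{equation}\label{flux2}
F_i=\frac r2(\beta_i^0-\alpha_i^0)-\frac r4\big(r(\alpha_i^0+\beta_i^0)\big)' .
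\end{equation}
An integration by parts now gives
\begin{equation}\label{average}
\mu_i(t)=\frac2{\sqrt{\pi t}}\int_1^\infty F_i(r)e^{-r^2/t}\,dr+O(t^{-1/2}).
\end{equation}
Finally, suppose that $\partial^jh=O(r^{-\tau-j})$ for $j\le2$. The divergence of the vector field in \eqref{flux} is the linearised scalar curvature, so
\begin{equation}\label{scal}
F_i'(r)=\frac1{16\pi}\int_{|x|=r}\Scal\,dS+O(r^{-2\tau}).
\end{equation}

\subsection{Sobolev inequality and harmonic functions}
Let $\dot H^1$ be the completion of the compactly supported Lipschitz functions in the norm $\|\nabla u\|_2$. The space $H^1=\dot H^1\cap L^2$ is the form domain of $\Delta$. The Hardy and Sobolev inequalities outside a Euclidean ball, together with the Poincar\'e inequality on a compact connected set, give
\begin{equation}\label{hardy}
\|u/r\|_2+\|u\|_6\le C\|\nabla u\|_2,\qquad u\in\dot H^1 .
\end{equation}
As is standard \cite{Da}, this implies
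\begin{equation}\label{nash}
p_t(z,z')\le Ct^{-3/2},\qquad|\partial_tp_t(z,z')|\le Ct^{-5/2}.
\end{equation}

Fix a smooth function $\phi(r)$ that vanishes near $r\le1$ and equals $1$ for $r\ge2$. Let $\phi_i$ equal $\phi(r)$ on $E_i$ and zero elsewhere. By the Lax--Milgram lemma there is a unique function $\Phi_i\in\phi_i+\dot H^1$ with
\begin{equation}\label{harm}
q(\Phi_i,v)=0\qquad\text{for all }v\in\dot H^1 .
\end{equation}
This is our precise definition of $\Phi_i$, and it does not depend on the charts. The $\Phi_i$ are linearly independent, because $\Phi_i-\phi_i\in L^6$. They are continuous and positive, by the maximum principle and the De Giorgi--Nash--Moser theory \cite[Chapter 8]{GT}.

\subsection{A variational identity}
For $\re k>0$ we put
\[
\kappa=\frac{|k|}{\re k},\qquad B_k(u,v)=q(u,v)+k^2(u,v),\qquad\|v\|_k^2=\|\nabla v\|_2^2+|k|^2\|v\|_2^2 .
\]
We write $\|\ell\|_*$ for the norm of a functional $\ell$ on $(H^1,\|\cdot\|_k)$.

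\begin{lemma}\label{var}
Let $f\in L^2$ and $U\in H^1$, and put $\ell(v)=(f,v)-B_k(U,v)$. Then
\[
\big|\big((\Delta+k^2)^{-1}f,f\big)-(f,U)-\ell(U)\big|\le\kappa\|\ell\|_*^2 .
\]
\end{lemma}

\begin{proof}
We have $\re\big(\bar kB_k(v,\bar v)\big)=\re k\,\|v\|_k^2$, so $\|v\|_k^2\le\kappa|B_k(v,\bar v)|$. The function $w=(\Delta+k^2)^{-1}f-U$ satisfies $B_k(w,\cdot)=\ell$, and hence $\|w\|_k\le\kappa\|\ell\|_*$. By symmetry of $B_k$,
\[
(f,w)=\ell(w)+B_k(U,w)=\ell(w)+\ell(U).
\]
Since $|\ell(w)|\le\kappa\|\ell\|_*^2$, the lemma follows.
\end{proof}

\subsection{A key lemma}
Let $\Delta_0$ be the positive Euclidean Laplacian and $\Gamma_k=e^{-kr}/(4\pi r)$. Let $\W\subset H^1$ be the space of functions $v$ such that $r^{\sigma+1/2}|\nabla v|$ and $r^{\sigma-1/2}v$ lie in $L^2$.

\begin{lemma}\label{key}
Let $u\in\dot H^1$ be harmonic outside a compact set. Then there are constants $a_i$ such that $u-\sum_ia_i\phi_i\Gamma_0\in\W$. If $q(u,\cdot)=(f,\cdot)$ on $\dot H^1$, with $f\in L^2$ compactly supported, then $a_i=(f,\Phi_i)$.
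\end{lemma}

\begin{proof}
We work on one end $E_i$. Since $1+2\sigma<3$, the singular integral $\Pi=\nabla\Delta_0^{-1}\Div$ is bounded both on $L^2(\R^3)$ and on the weighted space $L^2_\sigma=L^2(\R^3,(1+r)^{1+2\sigma}dx)$; see \cite{St}. Choose $R$ so large that $u$ is harmonic for $r>R$, and that $\Pi b$ has norm at most $1/2$ on both spaces, where $b=(A-I)1_{r>R}$.

Regard $v=\phi(r/R)u$ and $\gamma=\phi(r/R)\Gamma_0$ as elements of $\dot H^1(\R^3)$. The distribution $S=-\Div((I+b)\nabla v)$ lies in $H^{-1}$ and is supported in $\{r\le2R\}$. Let $a_i$ be its integral. The function $\Delta_0\gamma$ has compact support and integral $1$. So $S-a_i\Delta_0\gamma$ has integral zero, and by the Poincar\'e inequality on a ball it equals $\Div X$ for a compactly supported $X\in L^2$. Therefore $\tilde v=v-a_i\gamma$ satisfies
\[
\nabla\tilde v=\Pi\big(b\nabla\tilde v+a_ib\nabla\gamma+X\big).
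\]
By \eqref{eps}, $b\nabla\gamma\in L^2_\sigma$. The Neumann series for this equation converges in both spaces, so $\nabla\tilde v\in L^2_\sigma$. Since $\tilde v$ tends to zero along almost every ray, the one-dimensional Hardy inequality gives $r^{\sigma-1/2}\tilde v\in L^2$. This proves the first claim.

For the second, take $R$ so large that $f$ vanishes for $r>R$. Let $\tilde\phi$ equal $\phi(r/3R)$ on $E_i$ and zero elsewhere. Testing $S$ against $1-\tilde\phi$ gives $a_i=-q(u,\tilde\phi)$. By \eqref{harm}, and since $\Phi_i-\tilde\phi\in\dot H^1$, we get $a_i=q(u,\Phi_i-\tilde\phi)=(f,\Phi_i)$.
\end{proof}

\section{Low energy parametrix}\label{sec:par}

In this section and the next we fix a real, compactly supported $f\in L^2$, and put $a_i=(f,\Phi_i)$. Constants may depend on $f$. The symbol $o(1)$ stands for a bounded function of $|k|$ that tends to zero with $|k|$. A typical example is $\|\vartheta G\|_p$, where $G\in L^p$, $p<\infty$, and
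\[
\vartheta=\min(1,|k|r)^{1-\sigma}.
\]

Let $u_0\in\dot H^1$ solve $q(u_0,\cdot)=(f,\cdot)$, and put $\psi=\sum_ia_i(\Phi_i-\phi_i)$. By Lemma~\ref{key} there are constants $b_i$ and functions $\tilde u_0,\tilde\psi\in\W$ with
\[
u_0=\tilde u_0+\sum_ia_i\phi_i\Gamma_0,\qquad\psi=\tilde\psi+\sum_ib_i\phi_i\Gamma_0 .
\]
For $\re k>0$ and $|k|\le1$, our approximation to $(\Delta+k^2)^{-1}f$ is
\begin{equation}\label{U}
U=V+\sum_ic_i\phi_i\Gamma_k,\qquad V=\tilde u_0-\frac k{4\pi}\tilde\psi,\qquad c_i=a_i-\frac k{4\pi}b_i .
\end{equation}
It belongs to $H^1$. In terms of $W_k=\Gamma_k-\Gamma_0+k/4\pi$, it can be rewritten as
\begin{equation}\label{U2}
U=u_0-\frac k{4\pi}\sum_ia_i\Phi_i+\frac{k^2}{16\pi^2}\sum_ib_i\phi_i+\sum_ic_i\phi_iW_k .
\end{equation}
On compact sets, $W_k$ and its gradient are $O(|k|^2)$.

\begin{proposition}\label{resid}
The error $\ell(v)=(f,v)-B_k(U,v)$ satisfies $\|\ell\|_*\le\kappa|k|^{1/2+\sigma}o(1)$.
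\end{proposition}

\begin{proof}
We compute $q(U,v)$ from \eqref{U2} and \eqref{harm}, and $(U,v)$ from \eqref{U}. Since $\Delta_0W_k+k^2\Gamma_k=0$ for $r>0$, we obtain
\begin{align*}
-\ell(v)={}&\frac{k^2}{16\pi^2}\sum_ib_i\,q(\phi_i,v)+\sum_ic_i\int_{E_i}\big([\Delta_0,\phi]W_k\big)v\,dx\\
&+\sum_ic_i\int_{E_i}(A-I)\nabla(\phi W_k)\cdot\nabla v\,dx\\
&+k^2(V,v)+k^2\sum_ic_i\int_{E_i}(\rho-1)\phi\Gamma_kv\,dx .
\end{align*}
We estimate the three lines in turn.

$\bullet$ The first line involves only the region $r\le2$. By \eqref{hardy} it is $O(|k|^2)\|v\|_k$.

$\bullet$ In the second line, the term containing $\nabla\phi$ is of the same kind. For the rest, put $\zeta=kr$. Since $|\zeta e^{-\zeta}|\le\kappa$,
\[
|\nabla W_k|=\frac{|(1+\zeta)e^{-\zeta}-1|}{4\pi r^2}\le C\kappa\frac{\min(|\zeta|^2,1)}{r^2}\le C\kappa|k|^{1/2+\sigma}r^{\sigma-3/2}\vartheta .
\]
So $\|\varepsilon\nabla W_k\|_2\le\kappa|k|^{1/2+\sigma}o(1)$ by \eqref{eps}.

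$\bullet$ For the third line, \eqref{hardy} gives $\|(|k|+1/r)v\|_2\le C\|v\|_k$. Also
\[
\frac{|k|^2}{|k|+1/r}\le|k|\min(|\zeta|,1)\le|k|^{1/2+\sigma}r^{\sigma-1/2}\vartheta .
\]
It remains to note that $\tilde u_0$, $\tilde\psi$ and $\varepsilon/r$ lie in $L^2$ after multiplication by $r^{\sigma-1/2}$.
\end{proof}

\section{From the parametrix to the true resolvent}

The first order change of the Euclidean Green function on the diagonal is $-I_i(k)$, where
\begin{equation}\label{I}
\begin{aligned}
I_i(k)&=\int_{E_i}\big[(A-I)\nabla\Gamma_k\cdot\nabla\Gamma_k+k^2(\rho-1)\Gamma_k^2\big]\,dx\\
&=\frac1{4\pi}\int_1^\infty\Big[\alpha_i(r)\frac{(1+kr)^2}{r^2}+k^2\beta_i(r)\Big]e^{-2kr}\,dr .
\end{aligned}
\end{equation}
With $\zeta=kr$ we have $|(1+\zeta)^2e^{-2\zeta}-1|+|\zeta^2e^{-2\zeta}|\le C\kappa^2\min(|\zeta|^2,1)$. So the Cauchy--Schwarz inequality, \eqref{eps} and $\sigma<1$ give, for all $\re k>0$,
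\begin{equation}\label{Ibound}
|I_i(k)-I_i(0)|\le C\kappa^2\int_{E_i}\varepsilon\,r^{-4}\min(|k|^2r^2,1)\,dx\le C\kappa^2|k|^{1+\sigma}.
\end{equation}

\begin{proposition}\label{res}
There are constants $d_0,d_2$ such that, for all $\re k>0$,
\[
\big((\Delta+k^2)^{-1}f,f\big)=d_0+d_2k^2-\sum_ia_i^2\Big(\frac k{4\pi}+I_i(k)\Big)+\E(k),
\]
where $|\E(k)|\le\kappa^3|k|^{1+2\sigma}o(1)$.
\end{proposition}

\begin{proof}
For $|k|\ge1$ every term other than $\E$ is $O(\kappa^2|k|^2)$, so we may assume that $|k|\le1$. Call a function of $k$ \emph{regular} if it differs from a polynomial of degree at most two by $\kappa^3|k|^{1+2\sigma}o(1)$. Entire functions are regular, since $1+2\sigma<3$. A polynomial times a regular function is regular.

By Lemma~\ref{var} and Proposition~\ref{resid}, the left hand side differs from $2(f,U)-B_k(U,U)$ by a regular function. The term $(f,U)$ is entire. Next,
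\[
B_k(U,U)=B_k(V,V)+2\sum_ic_iB_k(\phi_i\Gamma_k,V)+\sum_ic_i^2B_k(\phi_i\Gamma_k,\phi_i\Gamma_k),
\]
and $B_k(V,V)$ is a polynomial. For $v\in H^1$ we have
\begin{equation}\label{Bk}
B_k(\phi_i\Gamma_k,v)=\int_{E_i}\Big[\big([\Delta_0,\phi]\Gamma_k\big)v+(A-I)\nabla(\phi\Gamma_k)\cdot\nabla v+k^2(\rho-1)\phi\Gamma_kv\Big]dx .
\end{equation}

We claim that \eqref{Bk} is regular for each fixed $v\in\W$. The region $r<2$ contributes an entire function. The region $r>2$ contributes
\[
\frac1{4\pi}\int_{r>2}\Big[-\frac{(1+kr)e^{-kr}}{r^2}(A-I)\omega\cdot\nabla v+\frac{k^2e^{-kr}}r(\rho-1)v\Big]dx .
\]
For $\zeta=kr$, since $1/2\le\sigma<1$,
\[
|(1+\zeta)e^{-\zeta}-1+\tfrac12\zeta^2|\le C|\zeta|^{1+2\sigma}\vartheta,\qquad|e^{-\zeta}-1|\le C|\zeta|^{2\sigma-1}\vartheta .
\]
The function $G=\varepsilon\big(r^{2\sigma-1}|\nabla v|+r^{2\sigma-2}|v|\big)$ is integrable, by \eqref{eps} and the definition of $\W$. So the Taylor polynomials give convergent integrals, and the remainder is at most $C|k|^{1+2\sigma}\|\vartheta G\|_1$. This proves the claim. Hence $c_iB_k(\phi_i\Gamma_k,V)$ is regular.

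Taking $v=\phi_i\Gamma_k$ in \eqref{Bk} shows that $B_k(\phi_i\Gamma_k,\phi_i\Gamma_k)-I_i(k)$ is entire. By \eqref{Ibound}, $(c_i^2-a_i^2)I_i(k)$ is regular, because $2+\sigma>1+2\sigma$. We conclude that
\[
\big((\Delta+k^2)^{-1}f,f\big)+\sum_ia_i^2I_i(k)
\]
is regular.

It remains to find the coefficient of $k$ in its polynomial part. Let $k\to0$ through positive values. Then $\|U\|_k$ is bounded, so $\ell(U)=o(k)$ by Proposition~\ref{resid}. Lemma~\ref{var} and \eqref{U2} give
\[
\big((\Delta+k^2)^{-1}f,f\big)=(f,u_0)-\frac k{4\pi}\sum_ia_i^2+o(k).
\]
As $I_i(k)=I_i(0)+o(k)$, the coefficient is $-\sum_ia_i^2/4\pi$.
\end{proof}

\begin{remark}
The constants $b_i$ describe the flow of heat between different ends. They contribute at order $k^2$, which is the same order as the mass up to a logarithm. But they contribute only to $d_2k^2$, and this term is invisible at positive times.
\end{remark}

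\section{The heat kernel at large times}

\begin{proof}[Proof of Theorem~\ref{heat}]
We have
\[
e^{-t\Delta}=\frac1{2\pi i}\int e^{t\lambda}(\Delta+\lambda)^{-1}\,d\lambda .
\]
The contour consists of the rays $\arg\lambda=\pm3\pi/4$, $|\lambda|\ge1/t$, joined by an arc of radius $1/t$ through the positive axis. On it $\kappa$ is bounded, where $k=\sqrt\lambda$. We insert Proposition~\ref{res} and consider each term.

The polynomial $d_0+d_2\lambda$ contributes zero. The term $-k/4\pi$ contributes $(4\pi t)^{-3/2}$. By dominated convergence, $\E$ contributes $o(t^{-3/2-\sigma})$.

For $I_i$, recall that the inverse Laplace transform of $e^{-2kr}$ is $\pi^{-1/2}t^{-3/2}re^{-r^2/t}$. Multiplication by $k$ corresponds to $-\frac12\partial_r$. So $(1+kr)^2r^{-2}e^{-2kr}$ and $k^2e^{-2kr}$ have inverse transforms
\[
\frac{re^{-r^2/t}}{\sqrt\pi\,t^{5/2}}\Big(\frac{r^2}t+\frac12\Big)\qquad\text{and}\qquad\frac{re^{-r^2/t}}{\sqrt\pi\,t^{5/2}}\Big(\frac{r^2}t-\frac32\Big).
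\]
Thus $-I_i$ contributes $(4\pi t^2)^{-1}$ times the right hand side of \eqref{mu2}, with $\alpha_i,\beta_i$ in place of $\alpha_i^0,\beta_i^0$. By \eqref{lin} and \eqref{AF}, passing to $\alpha_i^0,\beta_i^0$ costs at most
\[
Ct^{-3/2-\sigma}\int_{E_i}|h|^2r^{2\sigma-3}\Big(\frac{r^2}t\Big)^{1-\sigma}\Big(1+\frac{r^2}t\Big)e^{-r^2/t}\,dx=o(t^{-3/2-\sigma}).
\]

Let $e_t(z,z')$ be $t^{3/2+\sigma}$ times the error in the theorem, and let $\Omega'\Subset\Omega\Subset\M$ be open sets. By polarisation, we have shown that $e_t\to0$ weakly as an operator on $L^2(\Omega)$. By the uniform boundedness principle its operator norm is bounded for $t\ge1$. Moreover
\[
\Delta_ze_t=\Delta_{z'}e_t=-t^{3/2+\sigma}\partial_tp_t
\]
is bounded, by \eqref{nash}. We now use the interior estimate \cite[Chapter 8]{GT}
\[
\|w\|_{C^\gamma(\Omega')}\le C\big(\|w\|_{L^2(\Omega)}+\|\Delta w\|_{L^\infty(\Omega)}\big),
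\]
valid for some $\gamma>0$. Applied to $w=e_tf$, it bounds $\|e_t(z,\cdot)\|_{L^2(\Omega)}$ for $z\in\Omega'$. Applied next to $w=e_t(z,\cdot)$, and using symmetry, it bounds $e_t$ in $C^\gamma(\Omega'\times\Omega')$. By the Arzel\`a--Ascoli theorem, $e_t\to0$ locally uniformly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mass}]
Neither $p_t$ nor the $\Phi_i$ depend on the charts, and the $\Phi_i$ are linearly independent. This gives (1). Part (2) follows from \eqref{average}.

For (3), \eqref{scal} shows that each $F_i$ has a limit $m_i\in(-\infty,\infty]$, and \eqref{average} gives $\mu_i(t)\to m_i$. The limit in (3) is therefore $\sum_im_i\Phi_i(z)\Phi_i(z')/4\pi$. If some $m_i$ is infinite we are done, as $\Phi_i>0$. Otherwise $\Scal$ is integrable. The positive mass theorem \cite{SY,Wi,Lee} then states that every $m_i$ is positive unless $(\M,g)$ is Euclidean space.
\end{proof}

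\section{The wave equation localized to low energies}

We now assume \eqref{symbol}, so that Proposition~\ref{res} holds for every $\sigma\in[1/2,\tau)$. That proposition determines the tail after averaging in time. To remove the averaging we need only a crude bound on the spectral measure.

\subsection{Regularity of the spectral measure}
For $\M=\R^3$ the next lemma is contained in \cite[Theorem 1.1]{BB}. We give a proof for several ends, following the low energy Mourre method of \cite{BH,BB}.

\begin{lemma}\label{mourre}
Let $\Omega\Subset\M$ be open. There is $k_0>0$ such that, for $f\in L^2(\Omega)$, the spectral measure $\nu$ of $\sqrt\Delta$ associated with $f$ has a smooth density on $(0,k_0]$, and $|(\xi\partial_\xi)^j\nu(\xi)|\le C_j\xi^{-1}$ there for all $j$.
\end{lemma}

\begin{proof}
We use the following theorem of Jensen, Mourre and Perry \cite{JMP}. Let $H$ be bounded and self-adjoint, let $D$ be self-adjoint, and suppose that $s\mapsto e^{-isD}He^{isD}$ is smooth in norm. Suppose that its derivative at $s=0$, compressed to the spectral subspace of $H$ for an open interval $J$, is at most $-c<0$. Then for each $j\ge1$ and compact $J'\subset J$, the operators $\langle D\rangle^{-j}(H-\lambda)^{-j}\langle D\rangle^{-j}$ are uniformly bounded for nonreal $\lambda$ with $\re\lambda\in J'$.

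Take a smooth vector field that vanishes on $\Omega$ and equals $r\partial_r$ for large $r$. Its flow induces a unitary group $\U_s=e^{isD}$ on $L^2(\M)$, and $Df=0$. Put $q_s(v,w)=q(\U_sv,\U_sw)$. For large $r$ and $|s|\le1$, a change of variables turns the integrand of $q_s$ into
\[
e^{2s}A(e^{-s}x)\nabla(\varrho_sv)\cdot\nabla(\varrho_sw),\qquad\varrho_s(x)=\big(\rho(x)/\rho(e^{-s}x)\big)^{1/2}.
\]
By \eqref{symbol}, the form $q_s-e^{2s}q$ and each of its $s$-derivatives are therefore bounded by
\begin{equation}\label{form}
C\int r^{-\tau}\big(|\nabla v|+|v|/r\big)\big(|\nabla w|+|w|/r\big)\dvol .
\end{equation}

Let $H_k=(1+k^{-2}\Delta)^{-1}$ for $k>0$. Then
\[
\U_s^{-1}H_k\U_s=H_k^{1/2}(1+Z_k(s))^{-1}H_k^{1/2},
\]
where $Z_k(s)$ is the operator of the form $k^{-2}(q_s-q)(H_k^{1/2}\cdot,H_k^{1/2}\cdot)$. By \eqref{form} and \eqref{hardy}, all $s$-derivatives of $Z_k$ are bounded uniformly in $k$, and $Z_k(0)=0$. So $\U_s^{-1}H_k\U_s$ is smooth in norm, uniformly in $k$. Its derivative at $s=0$ is $-k^{-2}H_k(2\Delta+E)H_k$, where the form $E$ is bounded by \eqref{form}.

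Let $v$ be a unit vector in the spectral subspace where $\sqrt\Delta\le4k$, with $k\le1$. By \eqref{nash}, $\|v\|_\infty+\|\Delta v\|_\infty\le Ck^{3/2}$. We use Caccioppoli's inequality on $\{r<R\}$, and \eqref{hardy} together with $\|\nabla v\|_2\le4k$ on $\{r>R\}$. This gives
\[
|E(v,\bar v)|\le C_Rk^3+CR^{-\tau}k^2 .
\]
Choose $R$ large and then $k_0$ small. For $k\le k_0$ the derivative is then at most $-c<0$ on the spectral subspace where $k/4<\sqrt\Delta<4k$, with $c$ independent of $k$. In terms of $H_k$, this subspace corresponds to a fixed interval $J$.

To obtain uniform constants, we apply the quoted theorem to $\bigoplus_{n\ge0}H_{2^{-n}k_0}$ and $\bigoplus_{n\ge0}D$. Since $Df=0$, Stone's formula shows that the spectral measure of $H_{2^{-n}k_0}$ associated with $f$ has a smooth density on $J$. Its derivatives are bounded on compact subintervals, uniformly in $n$. Changing variables back to $\xi$ proves the lemma.
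\end{proof}

\subsection{Proof of Theorem~\ref{wave}}
Take $\Omega\Subset\M$ open and containing $K$, and $k_0$ as in Lemma~\ref{mourre}. For real $f\in L^2(\Omega)$ put
\[
Y(t)=\int\frac{\sin t\xi}\xi\,d\nu(\xi),\qquad Y_\chi(t)=\int\frac{\sin t\xi}\xi\chi(\xi^2)\,d\nu(\xi)=(u(t),f).
\]

\emph{Step 1: the main term.} By \eqref{I}, $-I_i$ is the Laplace transform of a tempered distribution $\Lambda_i$ supported in $[2,\infty)$. Multiplication by $k$ corresponds to $\partial_t=\frac12\partial_r$, where $r=t/2$. So for $t>2$
\[
\Lambda_i(t)=-\frac1{8\pi}\Big(\frac{\alpha_i}{r^2}+\Big(\frac{\alpha_i}r\Big)'+\frac{(\alpha_i+\beta_i)''}4\Big)=-\frac1{8\pi}\Big(\frac{\alpha_i'}r+\frac{(\alpha_i+\beta_i)''}4\Big).
\]
On the other hand, \eqref{flux2} gives
\[
Q_i(t)=\frac1{8\pi r}\Big(\frac{F_i}r\Big)'=-\frac1{8\pi}\Big(\frac{(\alpha_i^0)'}r+\frac{(\alpha_i^0+\beta_i^0)''}4\Big).
\]
By \eqref{symbol}, $\Lambda_i$ and $Q_i$ are symbols of order $-2-\tau$ for large $t$. Their difference is a symbol of order $-2-2\tau$.

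\emph{Step 2: an averaged estimate.} The Laplace transform of $1_{t>0}Y$ is $((\Delta+k^2)^{-1}f,f)$, and polynomials are transforms of distributions supported at $t=0$. By Proposition~\ref{res}, $Y-\sum_ia_i^2\Lambda_i$ therefore agrees for $t>0$ with the inverse transform of $\E$.

Let $T\ge8$ and $\varphi\in C_c^\infty((1/2,4))$. Inverting along the line $\re k=1/T$ gives
\[
\int\Big(Y-\sum_ia_i^2\Lambda_i\Big)(Ts)\varphi(s)\,ds=\frac1{2\pi T}\int_\R\E\Big(\frac{1+i\theta}T\Big)\int e^{(1+i\theta)s}\varphi(s)\,ds\,d\theta .
\]
Here $|\E|\le CT^{-1-2\sigma}(1+|\theta|)^6$. So the right hand side is $O(T^{-2-2\sigma}\|\varphi\|_{C^8})$.

The function $1-\chi(\xi^2)$ vanishes near zero. Integration by parts in $s$ thus shows that replacing $Y$ by $Y_\chi$ costs $O(T^{-4}\|\varphi\|_{C^4})$. Hence $w_T(s)=(Y_\chi-\sum_ia_i^2\Lambda_i)(Ts)$ satisfies
\begin{equation}\label{weak}
\Big|\int w_T\varphi\,ds\Big|\le CT^{-2-2\sigma}\|\varphi\|_{C^8}.
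\end{equation}

\emph{Step 3: removing the average.} We claim that $|(t\partial_t)^jY_\chi|\le C_jt$ for $t\ge1$. The measure $\nu$ has no atom at zero, by \eqref{hardy}. Decompose the integral by a smooth dyadic partition of unity in $\xi$.

On the pieces with $\xi\sim2^{-n}\le1/t$ we have $|(t\partial_t)^j(\sin t\xi)/\xi|\le C_jt$, and $\nu$ is finite. On the other pieces we write $(t\partial_t)^j\sin t\xi=(\xi\partial_\xi)^j\sin t\xi$ and integrate by parts. By Lemma~\ref{mourre} each such piece is $O(2^n)$, and these bounds sum to $O(t)$. This proves the claim, and so
\begin{equation}\label{strong}
\|w_T\|_{C^j([1/2,4])}\le C_jT\qquad\text{for all }j .
\end{equation}

Now mollify $w_T$ at a small scale $d$, using a compactly supported kernel with integral $1$ whose moments of orders $1,\dots,P-1$ vanish. By \eqref{weak}, \eqref{strong} and Taylor's formula,
\[
\sup_{1\le s\le2}|\partial_s^jw_T(s)|\le C_{j,P}\big(T^{-2-2\sigma}d^{-9-j}+Td^P\big).
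\]
Take $\sigma$ close to $\tau$, then $d$ a small negative power of $T$, and then $P$ large. Together with Step 1 this gives, for all $j$ and $\eta>0$,
\[
(t\partial_t)^j\Big((u(t),f)-\sum_ia_i^2Q_i(t)\Big)=O(t^{-2-2\tau+\eta}).
\]

\emph{Step 4: pointwise bounds.} Let $e(t)=u(t)-\sum_ia_iQ_i(t)\Phi_i$. Polarisation and the uniform boundedness principle give
\[
\|(t\partial_t)^je(t)\|_{L^2(\Omega)}=O(t^{-2-2\tau+\eta}).
\]
Since $\Delta e=-\partial_t^2u$, it follows that $\|(t\partial_t)^j\Delta e\|_{L^2(\Omega)}=O(t^{-4-\tau})$. Interior elliptic regularity and the embedding $H^2\subset C^0$ complete the proof. \qed

\begin{proof}[Proof of Corollary~\ref{price}]
The error in Theorem~\ref{wave} is $o(t^{-3})$ for small $\eta$. If $K$ is large, we can choose $f$ with $(f,\Phi_j)=\delta_{ij}$. So the limit exists for all data exactly when each $rF_i'-F_i$ has a finite limit, which we call $-m_i$.

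This is certainly so if $F_i\to m_i$ and $rF_i'\to0$. Conversely, suppose that the limit exists. Then $(F_i/r)'=-(m_i+o(1))r^{-2}$, and $F_i/r\to0$ by \eqref{symbol}. Integrating from infinity gives $F_i\to m_i$, and then $rF_i'\to0$.

If $\Scal=O(r^{-3-\eta})$, then \eqref{scal} gives $F_i'=O(r^{-1-\eta}+r^{-2\tau})$, so the condition holds. Finally, if $\Scal\ge0$ and $u=o(t^{-3})$ for all data, then every $m_i$ vanishes. By \eqref{scal}, $\Scal$ is integrable, and the positive mass theorem applies.
\end{proof}

\section{Sharpness of the decay assumptions}\label{sharp}

We first adapt the example of Denisov and Solov'ev \cite{DS}.

\begin{proposition}
For every $\sigma\in[1/2,1)$, Theorem~\ref{heat} fails if \eqref{AF} is replaced by $h=O(r^{-\sigma})$. Theorem~\ref{wave} fails for $\eta<0$, and Corollary~\ref{price} fails for $\tau=1/2$.
\end{proposition}

\begin{proof}
Take Euclidean space, with the chart near infinity in which the distance to the origin is $r+r^{1-\sigma}$. Then \eqref{symbol} holds with $\tau=\sigma$, and the integral in \eqref{AF} diverges only logarithmically. We have
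\[
h_{rr}=2(1-\sigma)r^{-\sigma}+(1-\sigma)^2r^{-2\sigma},\qquad\tr h-h_{rr}=4r^{-\sigma}+2r^{-2\sigma}.
\]
So \eqref{flux2} gives $F(r)=\frac12\sigma^2r^{1-2\sigma}$. Hence $\mu(t)/t^2$ is comparable to $t^{-3/2-\sigma}$, and $-Q(t)$ is comparable to $t^{-2-2\sigma}$. But $p_t(z,z)=(4\pi t)^{-3/2}$ exactly, and $u$ decays faster than any power of $t$.
\end{proof}

Decay of the metric alone does not give Price's law. If $g=(1+r^{-\tau})\delta$ near infinity, with $1/2<\tau<1$, then $F=\frac\tau2r^{1-\tau}$. By Theorem~\ref{wave} the tail is then of exact order $t^{-2-\tau}$ whenever $\int f\dvol\ne0$.

\section{A generalisation}\label{gen}

Our results extend to static spacetimes $-N^2dt^2+g$ without horizons. The wave equation is then $\partial_t^2u+Lu=0$, where $L=-N\Div_g(N\nabla\,\cdot\,)$. This operator is self-adjoint for the measure $N^{-1}d\mathrm{vol}$.

\begin{theorem}
Suppose that $N$ is bounded above and below by positive constants, and that $n=N-1$ satisfies the same assumptions as $h$. Then Theorems~\ref{heat} and~\ref{wave} hold for $L$, with the measure $N^{-1}d\mathrm{vol}$ and the $L$-harmonic functions $\Phi_i$. One must add $-2n$ inside the square bracket in \eqref{mu}, and replace $F_i(r)$ by $F_i(r)-r\mean{n}$.
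\end{theorem}

\begin{proof}
We now have $A=N\sqrt{\det g}\,g^{-1}$ and $\rho=N^{-1}\sqrt{\det g}$. The proofs use no relation between $A$ and $\rho$, except in computing the linearisations $\alpha_i^0$ and $\beta_i^0$. These become $\alpha_i^0+\mean{n}$ and $\beta_i^0-\mean{n}$. Substitution in \eqref{mu2} and \eqref{flux2} gives the stated changes.
\end{proof}

\begin{remark}
Suppose that $h$ and $n$ satisfy \eqref{symbol}, and that $\Scal$ and $\Delta N$ are $O(r^{-3-\eta})$. Then $(r\mean{n})''=O(r^{-2-\eta}+r^{-1-2\tau})$. So $-r\mean{n}$ converges to the Komar mass $\lim(4\pi)^{-1}\int_{|x|=r}\partial_rN\,dS$, and its derivative is $o(1/r)$. Price's law therefore holds with $m_i$ equal to the sum of the ADM and Komar masses. For a Schwarzschild end of mass $m$ the coefficient is $-2m/\pi$, in agreement with \cite[Theorem 1.1]{Hi}.
\end{remark}

\end{document}
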